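\documentclass[twocolumn,prl,aps]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Landau Instability as a Nonlinear Dynamical Instability\\ of
Bose-Einstein Condensates in Optical Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The flow of a Bose-Einstein condensate through a one-dimensional optical
lattice is studied with the full Gross-Pitaevskii equation. Linear theory
leaves a window in which the flow violates the Landau criterion but is
dynamically stable. We prove that every lowest-band flow in this window is
unstable in a sufficiently wide channel, at any lattice depth and any
repulsive interaction: arbitrarily small localized disturbances grow
arbitrarily large in the energy norm, with no dissipation. Flows that
strictly obey the criterion are stable in the same norm. In a weak and
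strictly one-dimensional lattice, a three-phonon process lowers the onset of
instability from the known wave number $(c+1/16)^{1/2}$ to at most
$(c+1/36)^{1/2}$, where $c$ is the interaction strength.
\end{abstract}

\maketitle

Bose-Einstein condensates (BECs) moving through optical lattices are a
standard testing ground for superfluidity \cite{Burger,Fallani,DeSarlo}.
Wu and Niu \cite{WuNiu} found that their Bloch waves fail in two stages. They
become saddle points of the energy at a wave number $k_L$ (Landau
instability), and acquire exponentially growing modes at a larger $k_d$
(dynamical instability). This linear theory has been extended to deep
lattices \cite{Smerzi}, looped bands and long wavelengths
\cite{Machholm,Taylor}, other potentials \cite{Danshita,Bronski}, and
transverse motion, which scarcely shifts $k_d$ \cite{Modugno}. The window
$k_L<k<k_d$ is generally regarded as stable in an isolated BEC
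\cite{WuNiu,Modugno}, and decay there is attributed to a thermal cloud
\cite{DeSarlo,Iigaya}. It is known, however, that modes of negative energy can
grow through nonlinear resonances \cite{Cherry,Coppi}. In the work closest to
ours, Arwas and Cohen \cite{Arwas} found such growth in Bose-Hubbard rings of
a few sites, near special curves in the parameter plane.

In this Letter, we show that the Landau criterion itself decides the
stability of a wide BEC under the nonlinear dynamics. The mechanism is
catalytic. A few atoms moving fast across the channel emit phonons of negative
and positive energy, while the lattice absorbs the recoil. After a closed
cycle of emissions the atoms are back in their initial state, so they can go
on producing phonons. We prove that such a cycle exists whenever the Landau
criterion fails and the longitudinal linear dynamics is bounded, and that the
exact evolution follows it. For a weak lattice without transverse motion, we
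exhibit an explosive three-phonon instability well below $k_d$. All results
are analytical.

We use the units of Ref.~\cite{WuNiu}, in which the lattice period is $2\pi$
and the mean density is one. The Gross-Pitaevskii equation is
\be\label{gp}
i\psi_t=-\tfrac12\nabla^2\psi+V(x)\psi+c|\psi|^2\psi ,\qquad c>0,
\ee
with $V$ smooth and periodic, for example $V=v\cos x$. The channel is infinite
in $x$ and periodic in $y$ with width $L$. It may have a third periodic
direction of any width. Omitting the transverse directions gives the strictly
one-dimensional model.

Let $\phi(x)$ be the lowest-band Bloch wave, the state of least energy with
Bloch number $k$, where $|k|<1/2$. Its chemical potential is $\mu$, its
density is $\rho=|\phi|^2$, and its constant current is
$J={\rm Im}\,\phi^*\phi_x$. The minimization becomes convex when extended to
density matrices. A minimizer then lies in the lowest eigenspace of
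$H_0=-\frac12\partial_x^2+V+c\rho$ at Bloch number $k$, which is
one-dimensional for $|k|<1/2$. Hence it is a pure state, and $\phi$ is this
lowest eigenfunction. Two facts follow. First, $\phi$ has no zeros: for $k=0$
it is a ground state, and otherwise $\phi$ and $\phi^*$ have a nonzero
Wronskian. Second, for perturbations $\zeta$ of Bloch number $k$, the
quadratic energy
$\langle\zeta,(H_0-\mu)\zeta\rangle+2c\int({\rm Re}\,\phi^*\zeta)^2$
vanishes only on the phase mode $i\phi$.

Writing $\psi=e^{-i\mu t}\phi f$, we have
\begin{align}
f_t&={\cal A}f-ic\rho(|f|^2-1)f,\label{feq}\\
{\cal A}&=\frac{i}{2\rho}\nabla\cdot\rho\nabla-\frac{J}{\rho}\,\partial_x .
\nonumber
\end{align}
We consider localized disturbances, for which $f-1$ and all its derivatives
are square integrable. The conserved energy is
\[
{\cal H}=\int\Big\{\frac\rho2|\nabla f|^2+J\,{\rm Im}[(f^*-1)f_x]
+\frac{c\rho^2}{2}(|f|^2-1)^2\Big\}.
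\]
The size $D$ of a disturbance is measured in the usual energy norm,
\be
D(f)^2=\int\big\{|\nabla f|^2+(|f|^2-1)^2\big\}.
\ee
For $f=1+z$ with $z=a+ib$ small, Eq.~(\ref{feq}) reduces to
$z_t={\cal L}z\equiv{\cal A}z-2ic\rho a$, and $D^2$ reduces to
$\|z\|_D^2=\int(|\nabla z|^2+4a^2)$. The linear flow conserves
\be
Q(z)=\int\Big\{\frac\rho2|\nabla z|^2+2Jab_x+2c\rho^2a^2\Big\}.
\ee

Substituting
$\phi z=u_+(x)e^{i(Ky-\omega t)}+u_-^*(x)e^{-i(Ky-\omega t)}$, where $u_\pm$
has Bloch number $q\pm k$, gives the Bogoliubov equation
$\sigma MZ=\omega Z$. Here $Z=(u_+,u_-)^T$, $\sigma={\rm diag}(1,-1)$, and
\begin{align}
M(q,K)&=\begin{pmatrix}H+K^2/2&c\phi^2\\ c\phi^{*2}&H+K^2/2\end{pmatrix},
\label{M}\\
H&=-\tfrac12\partial_x^2+V+2c\rho-\mu .\nonumber
\end{align}
We call a real triple $\Gamma=(q,K,\omega)$, with $q$ taken modulo 1,
{\it on shell} if $\omega$ is an eigenvalue. A {\it phonon} is a solution with
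$\int_0^{2\pi}Z^\dagger\sigma Z\,{\rm d}x=1$. Its energy is $\omega$ and its
density modulation is $n=\phi^*u_++\phi u_-$. The conjugation
$(u_+,u_-)\to(u_-^*,u_+^*)$ reverses $\Gamma$ and the sign of the norm, and
turns $n$ into $n^*$.

To state the Landau criterion, we separate the square
$\frac\rho2(b_x+2Ja/\rho)^2$ in $Q$. The remaining longitudinal terms form a
Hill operator acting on $a$, whose spectrum begins at
\be\label{lam}
\lambda=\min\int_0^{2\pi}\Big\{\frac\rho2a_x^2
+2\Big(c\rho^2-\frac{J^2}{\rho}\Big)a^2\Big\}{\rm d}x .
\ee
The minimum is over normalized periodic $a$. If $\lambda\ge0$ then $Q\ge0$,
and if $\lambda>0$ then $Q$ is bounded below by a positive multiple of
$\|z\|_D^2$. If $\lambda<0$, the Hill operator has a negative eigenvalue at
every small $q\neq0$. The equation $b_x=-2Ja/\rho$ then has a Bloch solution,
so $M(q,0)$ has a negative eigenvalue. Landau instability is thus exactly the
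condition $\lambda<0$.

Free space is a useful first example. For $V=0$ we find $\lambda=2(c-k^2)$,
which changes sign at the speed of sound. The term of ${\cal H}$ containing
$J$ is now conserved by itself, so $D$ remains small for every $k$. Any
instability must therefore involve the lattice.

We call $\phi$ {\it stable} if $D(f(t))\le CD(f(0))$ at all times whenever
$D(f(0))$ is small enough. We call it {\it unstable} if, for all
$\delta,R>0$, some solution has $D(f(0))\le\delta$ and $D(f(t))>R$ at a later
time. Our results are the following.

({\bf A}) {\it If $\lambda>0$, the Bloch wave is stable in one dimension and
in every channel.}

({\bf B}) {\it Let $V=v\cos x$ with $v\ne0$, or any other nonconstant
trigonometric polynomial. If $\lambda<0$, there is an $L_0$ such that the
Bloch wave is unstable in every channel of width $L>L_0$. The same holds for
any smooth $V$ for which $V+2c\rho$ is not constant.}

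({\bf C}) {\it Let $V=v\cos x$, $k<1/2$, and}
\be\label{window}
\sqrt{c+1/36}<k<\sqrt{c+1/16}.
\ee
{\it For all sufficiently small $v\neq0$, the Bloch wave is unstable already
in one dimension.}

Statement (A) is the expected outcome of the energy method; we include it to
show that (B) is sharp. The upper end of (\ref{window}) is the weak-lattice
value of $k_d$ found in Ref.~\cite{WuNiu}.

The proofs rest on three general remarks. Below, $\|\cdot\|_m$ is the Sobolev
norm with $m$ derivatives, and $C$ denotes constants that may depend on the
Bloch wave, the channel and $m$.

({\bf i}) {\it The slowly varying phase can be split off} \cite{Gerard}.
Let $h-1$ be localized and $D=D(h)$ small. Let $\bar h(x)$ be the average of
$h$ over the cross section, smoothed in $x$ with a fixed bump function. The
Poincar\'e inequality gives $\|h-\bar h\|_1+\|\bar h_x\|_m\le CD$. Hence
$\||\bar h|-1\|_1\le CD$, and $|\bar h|$ is uniformly close to one. Put
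$\theta=\arg\bar h$, with $\theta(-\infty)=0$ and $\theta(+\infty)=2\pi\nu$,
and write $h=e^{i\theta}(1+\xi)$ and $z=\xi+i\theta$. Then
$\nabla h=e^{i\theta}(\nabla z+i\xi\nabla\theta)$ and
$|h|^2-1=2\,{\rm Re}\,z+|\xi|^2$. The Sobolev inequality gives
\begin{gather}
\|\xi\|_1+\|\theta_x\|_m\le CD,\quad \|z\|_D=D+O(D^2),\label{split}\\
{\cal H}(h)=2\pi\nu J\Sigma+Q(z)+O(D^3),\label{Hsplit}
\end{gather}
where $\Sigma$ is the size of the cross section. Now take $h=f(t)$. The
integer $\nu$ cannot change while $D$ is small. For $\lambda>0$, the conserved
quantity ${\cal H}-2\pi\nu J\Sigma$ then lies between two positive multiples
of $D^2$. Continuity in time proves (A).

({\bf ii}) {\it If $\phi$ is not unstable, amplification is bounded.}
Suppose that $D(f(0))\le\delta$ always implies $D(f(t))\le R$ for $t\ge0$.
Take a solution with $0<D_0=D(f(0))\le\delta/2$. Superpose
${\cal N}=\lfloor\delta^2/2D_0^2\rfloor$ copies of $f-1$, translated by
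lattice vectors. As their separations tend to infinity, the superposition
solves Eq.~(\ref{feq}) on any fixed time interval with an error that vanishes
in $\|\cdot\|_2$. This norm controls products, so by Gronwall's inequality the
exact solution approaches the superposition. Its $D^2$ tends to
${\cal N}D(f(t))^2$, which therefore cannot exceed $R^2$. We obtain
\be\label{lip}
D(f(t))\le\frac{2R}{\delta}D(f(0)),\qquad t\ge0 .
\ee
Letting the amplitude tend to zero at fixed $t$ also gives
\be\label{lin}
\|e^{t{\cal L}}z\|_D\le\frac{2R}{\delta}\|z\|_D,\qquad t\ge0 .
\ee

({\bf iii}) {\it Resonant amplification implies instability.}
Call a finite set of phonons $\Gamma_\alpha$, with
$K_\alpha\in(2\pi/L)\mathbb Z$, {\it closed} if three conditions hold. Each
$\omega_\alpha$ is a simple eigenvalue. The wave vectors
$\pm(q_\alpha,K_\alpha)$ are all different. Every nonzero
$\Gamma_\alpha\pm\Gamma_\beta$ that is on shell, including the case
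$\alpha=\beta$, is one of the $\pm\Gamma_\gamma$. Let
\[
\zeta=\sum_\alpha\big(A_\alpha u_{\alpha+}e^{i(K_\alpha y-\omega_\alpha t)}
+A_\alpha^*u_{\alpha-}^*e^{-i(K_\alpha y-\omega_\alpha t)}\big),
\]
and let ${\cal H}_3(A)$ consist of those terms of the cubic energy
$c\int_0^{2\pi}(\phi^*\zeta+\phi\zeta^*)|\zeta|^2{\rm d}x$ whose triples add
up to zero. We claim that $\phi$ is unstable if the equations
\be\label{ode}
i\,{\rm d}A_\alpha/{\rm d}T=\partial{\cal H}_3/\partial A_\alpha^*
\ee
have solutions with $|A(T_0)|/|A(0)|$ arbitrarily large, $T_0>0$.

To prove this, suppose that $\phi$ is not unstable, so that (\ref{lip}) and
(\ref{lin}) hold. We first make the usual two-scale expansion \cite{GMS}. Let
the $A_\alpha$ depend on $X=\epsilon x$ and $T=\epsilon t$, and put
$\phi w=\epsilon\zeta+\epsilon^2\zeta_2$. At order $\epsilon^2$, each harmonic
$\Gamma_\alpha\pm\Gamma_\beta$ of $\zeta_2$ obeys a forced Bogoliubov
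equation. Off shell it has a unique solution. At the harmonic $\Gamma_\alpha$
it is solvable if
\be\label{pde}
i\Big(\partial_T+\frac{\partial\omega_\alpha}{\partial q}\partial_X\Big)
A_\alpha=\frac{\partial{\cal H}_3}{\partial A_\alpha^*}.
\ee
At the zero harmonic the forcing is a sum of terms
$2c[\phi(|u_+|^2+|u_-|^2)+\phi^*u_+u_-^*]|A|^2$, and the only null vector is
the phase mode. Solvability thus requires
${\rm Im}\int\phi^{*2}u_+u_-^*=0$. This follows on multiplying the first
Bogoliubov equation by $u_+^*$ and integrating.

Given a solution $A(T)$ of (\ref{ode}) on $[0,T_0]$, take a smooth compactly
supported cutoff $0\le\Lambda\le1$ that equals one on an interval. With
$\Lambda=\Lambda(X/\ell)$, the function $\Lambda A(\Lambda T)$ solves
(\ref{pde}) without the transport terms. In the variable $X/\ell$ these terms
are $O(1/\ell)$. For large $\ell$, Eq.~(\ref{pde}) therefore has a smooth
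compactly supported solution on $[0,T_0]$ close to this function. Its $L^2$
norm is amplified by at least a fixed fraction of $|A(T_0)|/|A(0)|$. Fix
$\ell$ and let $\epsilon\to0$. Then $w$ and its derivatives are uniformly
$O(\epsilon)$, and $1+w$ solves (\ref{feq}) up to a residual $r$ with
$\|r\|_m=O(\epsilon^{5/2})$.

We must now control the error up to $t=T_0/\epsilon$. Let $f$ be the exact
solution with $f(0)=1+w(0)$. Apply remark (i) to $h=f/(1+w)$, and absorb the
factor $1+w$ into $\xi$, so that
\[
f=e^{i\theta}(1+w+\xi),\qquad z=\xi+i\theta .
\]
By (\ref{split}), $\|\xi\|_1+\|\theta_x\|_m\le C\|z\|_D$. Let $Y(t)$ be the
maximum of $\|\xi\|_3+\|\theta_x\|_0$ up to time $t$, and consider times at
which $Y\le\epsilon$. Since
\[
h_t={\cal A}h+\frac{i\nabla w\cdot\nabla h-rh}{1+w}
-ic\rho|1+w|^2(|h|^2-1)h,
\]
the function $\theta_t={\rm Im}(\bar h_t/\bar h)$ obeys
$\|\theta_t\|_m\le C(Y+\epsilon^{5/2})$. Substitution into (\ref{feq}) yields
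\begin{align}
z_t={}&{\cal L}z-\theta_x\xi_x+{\cal G},\label{err}\\
{\cal G}={}&-i(w+\xi)(\theta_t-{\cal A}\theta)-\theta_xw_x\nonumber\\
&-\tfrac i2\theta_x^2(1+w+\xi)+{\cal P}-r .\nonumber
\end{align}
Here ${\cal P}$ is a polynomial in $w$, $\xi$ and their conjugates, each of
whose terms is at least quadratic and contains $\xi$ or $\xi^*$. Thus
$\|{\cal G}\|_3\le C(\epsilon Y+\epsilon^{5/2})$.

Put $I(t)=\int_0^t(\epsilon Y+\epsilon^{5/2}){\rm d}t'$. Duhamel's formula and
(\ref{lin}) give $\|z\|_D\le CI$. For the higher derivatives we use
$Q({\cal L}z)$, which the linear flow conserves. With $Q(\cdot,\cdot)$ the
associated bilinear form,
\[
\frac{\rm d}{{\rm d}t}Q({\cal L}z)
=2Q\big({\cal L}z,{\cal L}({\cal G}-\theta_x\xi_x)\big).
\]
The ${\cal G}$ part is at most $CY\|{\cal G}\|_3$. In the other part, the top
term is a multiple of $\int\rho\,\theta_x\,\partial_x|\nabla\nabla^2\xi|^2$.
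In the lower terms, any fourth derivative of $\xi$ can be moved to the other
factor. After integration by parts all these terms are $O(Y^3)$, so
$|Q({\cal L}z)|\le CYI$. Ellipticity of ${\cal L}$ and of $Q$, with
interpolation, gives
\[
\|\xi\|_3^2\le C\big(|Q({\cal L}z)|+\|z\|_D^2\big).
\]
Therefore $Y\le CI$, and Gronwall's inequality gives $Y=O(\epsilon^{3/2})$.
This preserves the assumption $Y\le\epsilon$ up to $t=T_0/\epsilon$.

It follows that $D(f)=\|w\|_D+O(\epsilon^{3/2})$. The wave vectors are
distinct, so the cross terms average out and
\be
\epsilon^{-1}D(f)^2\to\sum_\alpha e_\alpha\int|A_\alpha(X,T)|^2{\rm d}X ,
\ee
with fixed weights $e_\alpha>0$. A large enough amplification contradicts
(\ref{lip}), and the claim is proved.

We now turn to the proof of (B). Our aim is a closed set consisting of $N$
carriers $\Gamma_j$ and $N$ emitted phonons $\Gamma_j'$, with $N$ odd, whose
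only resonances are
\be\label{cycle}
\Gamma_j=\Gamma_{j+1}+\Gamma_j',\qquad j\ {\rm mod}\ N .
\ee
Denote their amplitudes by $A_j$ and $B_j$. Then
${\cal H}_3=\sum_jg_jA_j^*A_{j+1}B_j+{\rm c.c.}$, and (\ref{ode}) reads
\begin{align*}
i\dot A_j&=g_jA_{j+1}B_j+g_{j-1}^*A_{j-1}B_{j-1}^*,\\
i\dot B_j&=g_j^*A_jA_{j+1}^* .
\end{align*}
Suppose that no $g_j$ vanishes. Because $N$ is odd, the equations
$|g_j|\alpha_j\alpha_{j+1}=1$ have a positive solution. Then
\be\label{grow}
A_j=\alpha_j,\qquad B_j=-ig_j^*\alpha_j\alpha_{j+1}T
\ee
is an exact solution, since the two terms in $i\dot A_j$ are
$\mp iT/\alpha_j$. The carriers are never depleted, while $|B_j|=T$. By remark
(iii), it only remains to construct the cycle. This takes six steps.

({\bf 1}) We begin with the modes at $K=0$. If the linear flow of
$y$-independent perturbations is unbounded in $\|\cdot\|_D$, remark (ii)
proves instability for every $L$. So we assume that it is bounded. For
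noninteger $q$, the flow $e^{-it\sigma M(q,0)}$ is then bounded in
$\|\cdot\|_1$ for $t\ge0$. Its adjoint $\sigma e^{it\sigma M}\sigma$ is
bounded in $\|\cdot\|_{-1}$. Conjugation with a resolvent of $\sigma M$ shows
that the backward flow is also bounded in $\|\cdot\|_1$. A bounded group on a
Hilbert space is similar to a unitary group \cite{Nagy}, and the resolvent is
compact. Hence the eigenvalues are real and the eigenvectors form a basis.

At given complex $\omega$, the Bogoliubov equation has four Floquet
multipliers $\varrho_i(\omega)$, the possible values of $e^{2\pi iq}$. Take
$\omega=p^2/2$ with $\arg p=\pi/8$ and $|p|\to\infty$. The first-order system
for $(u_\pm,\partial_xu_\pm/p)$ has a constant matrix with eigenvalues
$\pm p,\pm ip$, plus a term $O(1/|p|)$. The real parts of these eigenvalues
are widely separated, so the growth rates persist \cite{Coppel}:
\be\label{mult}
\frac{\ln|\varrho_i|}{2\pi|p|}\to\pm\cos\frac\pi8,\ \pm\sin\frac\pi8 .
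\ee
Thus neither of the entire functions
$\prod_{i<j}(\varrho_i-\varrho_j)^2$ and
$\prod_{i,j}[\varrho_i(\omega)^2-\varrho_j(2\omega)]$ vanishes identically.
Each $\omega$ belongs to at most four values of $q$ modulo 1. Consequently,
for {\it generic} $q$, meaning outside a countable set, every eigenvalue
$\omega$ is simple and nonzero, and $(2q,0,2\omega)$ is off shell.

Near a generic $q$, each eigenvalue lies on an analytic branch $\omega(q)$. A
branch cannot be constant, as there are only four multipliers. Nor can it have
the form $\omega_0+Wq$ with $W\neq0$. Otherwise $e^{2\pi i(\omega-\omega_0)/W}$
would be a multiplier for all complex $\omega$, contrary to (\ref{mult}).

At generic $q$ the eigenvectors are $\sigma$-orthogonal and have nonzero
norms, so they diagonalize the form $M$. This form is indefinite at small $q$
because $\lambda<0$. After conjugating the modes of negative norm, we obtain
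phonon branches of both signs of $\omega$.

({\bf 2}) The carriers are modes of large $K$. Put $\omega=K^2/2+E$ with $E$
bounded. Equation (\ref{M}) gives
\[
u_-=-(H+K^2+E)^{-1}c\phi^{*2}u_+ ,
\]
and so $(H-E)u_+=O(K^{-2})u_+$. As $K\to\infty$, such $E$ approach the
eigenvalues of $H$ at Bloch number $s=q+k$. Near each simple eigenvalue of
$H$, with normalized eigenfunction $\chi_s$, there is exactly one mode. Its
frequency is real and simple, and $Z\to(\chi_s,0)^T$. A carrier is therefore
an atom moving in the Hartree-Fock potential $V+2c\rho$.

This potential is not constant when $V$ is a nonconstant trigonometric
polynomial. If it were, we would have $\phi_{xx}=-2(c\rho+{\rm const})\phi$,
and hence $\rho_{xx}=C_1+C_2\rho-6c\rho^2$. But $\rho$ would itself be a
nonconstant trigonometric polynomial, and $\rho^2$ has twice its degree.

We use the following facts about Hill operators \cite{Hill}. The eigenpairs
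$E(s),\chi_s$ form a complete family of branches, analytic for all real $s$.
The eigenvalues are simple unless $2s$ is an integer, and no branch is a
linear function of $s$. A branch is strictly monotone within a band and passes
through closed gaps with nonzero slope. Followed downhill, it reaches the
bottom of the spectrum or the top of an open gap, and it is symmetric about
that point. Its mirror image $s\mapsto\chi_{-s}^*$ is therefore an integer
translate of itself, up to phases.

By Borg's theorem \cite{Borg}, a nonconstant potential has an open gap. Only
finitely many branches lie below this gap, and $s\to s+1$ permutes them. We
fix one of them and call it $E,\chi$. It is periodic, with an integer period
$m_0$. This is the step that needs the lattice.

({\bf 3}) Next we find nonzero couplings. For a resonance
$\Gamma_1=\Gamma_2+\Gamma_3$, the cubic energy gives
\begin{align*}
g=c\int_0^{2\pi}\big[&n_3Z_1^\dagger Z_2+n_2Z_1^\dagger Z_3\\
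&+n_1^*(u_{2+}u_{3-}+u_{3+}u_{2-})\big]{\rm d}x .
\end{align*}
Let a carrier pass from a branch $\chi$ to a branch $\tilde\chi$ by emitting a
phonon with $q=\kappa$ and density $n$. For fast carriers $g$ tends to
\be\label{G}
G(s)=2c\int_0^{2\pi}\chi_s^*\,n\,\tilde\chi_{s-\kappa}\,{\rm d}x .
\ee
We write $\chi\to\tilde\chi$ if this analytic function of $s$ is not
identically zero. The relation survives small changes of $\kappa$ and common
integer translations of the two branches.

Fix $s$ and a generic $\kappa$. By step 1 the densities of the modes at
$\kappa$ are complete, so one of them overlaps $\chi_s\chi_{s-\kappa}^*$. If
that mode has negative norm, its conjugate phonon induces the reverse
transition. In either case there is a phonon branch $\omega_{\rm I}(\kappa)$
for which $\chi\to\chi$.

Choose a phonon branch $\omega_{\rm II}(\kappa)$ of the opposite sign. Its
density is not identically zero, since $n\equiv0$ would give $|u_+|=|u_-|$ and
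zero norm. Completeness of the eigenfunctions of $H$ gives
$\chi\to\tilde\chi$ for some $\tilde\chi$. The coupling from the mirror image
of $\tilde\chi$ to that of $\chi$ is $G(\kappa-s)$. By step 2, the same phonon
therefore leads from $\tilde\chi$ to an integer translate of $\chi$. Repeating
these two emissions $m_0$ times returns the carrier to the branch $\chi$.

({\bf 4}) We now close the cycle. Let $W={\rm d}\omega/{\rm d}\kappa$. By
step 1 we can restrict $\kappa_{\rm I}$ and $\kappa_{\rm II}$ to short
intervals on which ${\rm d}W/{\rm d}\kappa\neq0$, $W_{\rm I}\ne W_{\rm II}$,
and
\be\label{slope}
m_0W_{\rm II}/(W_{\rm II}-W_{\rm I})\notin\Pi .
\ee
Here $\Pi$ is the discrete group of periods of $E'(s)$. The cycle consists of
$N_{\rm I}$ emissions of type I followed by $N_{\rm II}$ of type II. We take
$N_{\rm I}$ odd and $N_{\rm II}$ a multiple of $2m_0$, so that
$N=N_{\rm I}+N_{\rm II}$ is odd. We require
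\be\label{close}
N_{\rm I}\kappa_{\rm I}+N_{\rm II}\kappa_{\rm II}=lm_0,\quad
N_{\rm I}\omega_{\rm I}+N_{\rm II}\omega_{\rm II}=0,
\ee
with $l$ an integer.

Let $N_{\rm I}\to\infty$, with $N_{\rm II}/N_{\rm I}$ tending to the value of
$-\omega_{\rm I}/\omega_{\rm II}>0$ at the centers of the intervals. Divide
(\ref{close}) by $N_{\rm I}$. Since $W_{\rm I}\neq W_{\rm II}$, the implicit
function theorem solves it for all real $l$ in an interval of length
proportional to $N_{\rm I}$. The derivative of $N_{\rm I}\kappa_{\rm I}$ with
respect to $l$ is the left side of (\ref{slope}). By the mean value theorem,
one of any two consecutive integers $l$ gives
$N_{\rm I}\kappa_{\rm I}\notin\Pi$. We choose such an $l$.

The carriers have Bloch numbers $s_{j+1}=s_j-\kappa_j$ and lie on the branches
$E_j$ prescribed in step 3, with $E_1=E_{N+1}=E$ and $s_{N+1}=s_1-lm_0$. Give
them transverse energies $P^2/2+\eta_j$. As $P\to\infty$, the emitted phonons
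have $K\to0$, and energy conservation in (\ref{cycle}) becomes
\begin{align}
F_j\equiv{}&\eta_j+E_j(s_j)-\eta_{j+1}-E_{j+1}(s_{j+1})\nonumber\\
&-\omega_j(s_j-s_{j+1})=0 .\label{F}
\end{align}
These equations can be solved for the $\eta_j$, with $\eta_{N+1}=\eta_1$,
whenever $\sum_j\omega_j=0$. With $U_j=E_j'(s_j)$, their Jacobian with respect
to $s_1,\dots,s_N$ is
\be
\Delta=\prod_j(U_j-W_j)-\prod_j(U_j-W_{j-1}).
\ee
For our cycle, with $j_0=N_{\rm I}+1$, this equals
\[
(W_{\rm I}-W_{\rm II})(U_1-U_{j_0})\prod_{j\neq1,j_0}(U_j-W_j).
\]
Since $U_1-U_{j_0}=E'(s_1)-E'(s_1-N_{\rm I}\kappa_{\rm I})$, no factor
vanishes identically in $s_1$. We choose $s_1$ so that $\Delta\neq0$, all the
couplings (\ref{G}) are nonzero, and no $2s_j$ is an integer.

({\bf 5}) Accidental resonances are removed by moving $(s_1,\dots,s_N)$
slightly on the analytic hypersurface ${\cal S}$ defined by
$\sum_j\omega_j(s_j-s_{j+1})=0$. Each condition imposed below holds on an open
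dense part of ${\cal S}$, so all of them can be met together.

On ${\cal S}$ we may eliminate any one $\kappa_j$ of each type and vary the
others freely. We can thus make the $W_j$ all different, with $2\kappa_j$
noninteger and $(2\kappa_j,0,2\omega_j)$ off shell. The normal to ${\cal S}$
has components $W_j-W_{j-1}$, which are now all nonzero. Any $N-1$ of the
$s_j$ are then free, and we can make the $U_j$ all different too.

Let $m_1,\dots,m_N$ be integers, at least two of them zero and at least two
nonzero. Both maps
\be\label{maps}
\Big(\sum m_j\kappa_j,\sum m_j\omega_j\Big),\quad
\Big(\sum m_js_j,\sum m_jE_j\Big)
\ee
have rank two on ${\cal S}$. For the first, a linear relation between the
differentials would read $m_j(\alpha+\beta W_j)=\alpha'+\beta'W_j$ for all
$j$. Two zero coefficients force $\alpha'=\beta'=0$, and two nonzero ones then
force $\alpha=\beta=0$. For the second, the relation would read
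$m_j(\alpha+\beta U_j)=\beta'(W_j-W_{j-1})$, with the same conclusion.

We can therefore keep finitely many such maps away from any closed, nowhere
dense subset of the plane. We keep the first map off the $K=0$ shell and away
from integer $q$. We do this for $\Gamma_i'\pm\Gamma_j'$ with $i\ne j$, and
for $\Gamma_i-\Gamma_j=\Gamma_i'+\dots+\Gamma_{j-1}'$ when $i$ and $j$ are
neither equal nor neighbors. We keep the second map off the band curves of $H$
for $\Gamma_i\pm\Gamma_j'=\Gamma_i\pm(\Gamma_j-\Gamma_{j+1})$, except in the
cases required by (\ref{cycle}).

({\bf 6}) Finally, we fit the cycle into the channel. Put $P=\sqrt L$, and let
$P_j$ be the multiple of $2\pi/L$ nearest to $(P^2+2\eta_j)^{1/2}$. As
$L\to\infty$,
\[
\tfrac12(P_j^2-P^2)\to\eta_j,\qquad P_j-P_{j+1}\to0 .
\]
Assign $K=P_j$ to $\Gamma_j$ and $K=P_j-P_{j+1}$ to $\Gamma_j'$. The exact
frequency mismatches in (\ref{cycle}) are continuous in $(s_1,\dots,s_N)$ and
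converge locally uniformly to the $F_j$. Since $\Delta\neq0$, the zero of $F$
has nonzero degree. An exactly resonant cycle thus exists for all large $L$,
and it tends to the cycle of step 5.

Its eigenvalues are simple, its wave vectors are distinct, and its couplings
are nonzero. The combinations with small $K$ in step 5 stay off shell by
continuity. For those of the form $\Gamma_a+\Gamma_b-\Gamma_d$, we have
$\omega-K^2/2\to E_a+E_b-E_d$, so they stay off shell by step 2. The only
remaining combinations are sums of two carriers, which have $K\simeq2P$ and
$\omega=P^2+O(1)$. They are off shell because every eigenvalue obeys
$|\omega|\ge K^2/2-C$. The set is closed, and (B) is proved.

For a weak lattice, no transverse motion is needed in the range
(\ref{window}). At $v=0$, an upstream phonon with $q=-p$, $p>0$, has
$\omega=\Omega(p)-kp$, where $\Omega(p)=(cp^2+p^4/4)^{1/2}$. Three of them
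satisfy $\Gamma_1+\Gamma_2+\Gamma_3=0$ if
\be\label{triad}
p_1+p_2+p_3=1,\qquad \sum_i\Omega(p_i)=k .
\ee
The last sum is strictly convex on the triangle $p_i>0$. Its minimum is
$3\Omega(1/3)=\sqrt{c+1/36}$, and on the boundary it is at least
$2\Omega(1/2)=\sqrt{c+1/16}$. In the range (\ref{window}), Eq.~(\ref{triad})
therefore defines a closed analytic curve inside the triangle, symmetric under
permutations. The curve is born at $p_i=1/3$, which corresponds to period
tripling.

A degeneracy or an unwanted resonance would require
\be\label{acc}
\Big[\sum m_i\Omega(p_i)-kl\Big]^2=\Omega\Big(l-\sum m_ip_i\Big)^2
\ee
for an integer $l$. Here $(m_i)$ is a permutation of $(2,0,0)$ or $(1,-1,0)$,
or of $(1,0,0)$ with $l\neq0$. Only finitely many $l$ can occur. For $l=0$,
strict convexity excludes (\ref{acc}) unless two $p_i$ coincide. For $l\neq0$
we have $k^2l^2<\Omega(l)^2$. Hence (\ref{acc}) fails at $p_1=p_2$ for
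$(1,-1,0)$, and as $p_1\to0$ for the other two types. By analyticity it holds
at only finitely many points of the curve. We choose any other point with the
$p_i$ distinct and different from $1/2$. These three phonons form a closed
set.

The Bloch wave and these simple modes depend smoothly on $v$. Their
frequencies and $\mu$ are even in $v$, as the shift $x\to x+\pi$ shows. An
$O(v^2)$ change of the $p_i$ thus restores the resonance, and the set stays
closed. We have ${\cal H}_3=g(v)B_1B_2B_3+{\rm c.c.}$, with $g(0)=0$ by
momentum conservation. If $g\neq0$, Eq.~(\ref{ode}) has the explosive solution
\cite{Coppi}
\be
B_i=B_0/(1-T),\qquad iB_0=g^*B_0^{*2}\neq0 .
\ee
It therefore suffices to show that $g'(0)\neq0$.

Treat $\psi$ and $\psi^*$ as independent fields, with the factors
$e^{\mp i\mu t}$ removed. Expand them in formal amplitudes
$B_ie^{i(q_ix-\omega_it)}$ with $B_i^2=0$, the coefficients being
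$e^{\pm ikx}$ times periodic functions. Let $S$ be the coefficient of
$B_1B_2B_3$ in
\[
\int_0^{2\pi}\!\Big\{\psi^*\big(-i\partial_t-\tfrac12\partial_x^2+V-\mu\big)\psi
+\frac c2(\psi^*\psi)^2\Big\}{\rm d}x .
\]
On resonance its integrand is periodic in $x$ and constant in $t$, so we may
integrate by parts in both variables. Take the Bloch wave as the term of order
zero and the phonons as the terms of order one. The higher terms then multiply
the stationary and Bogoliubov equations and drop out, which leaves $S=g$.

We are free to fix the higher terms so that the fields solve the equations of
motion at $v=0$. The action is stationary there, and only the explicit
dependence on $v$ contributes to its derivative:
\be\label{gprime}
g'(0)=\int_0^{2\pi}\cos x\,[\psi^*\psi]_{123}\,{\rm d}x .
\ee
The bracket denotes the coefficient of $B_1B_2B_3$ at $v=0$.

This coefficient can be read off the three-dark-soliton solution of the free
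equation \cite{ZS,Hirota}. Its density is
$\psi^*\psi=1-c^{-1}\partial_x^2\ln\tau$, where
\begin{gather*}
\tau=1+\sum_ib_i+\sum_{i<j}a_{ij}b_ib_j+a_{12}a_{13}a_{23}b_1b_2b_3,\\
b_i\propto\exp\big[2\sqrt c\,\sin\gamma_i\,
(x-kt+\sqrt c\,t\cos\gamma_i)\big],\\
a_{ij}=\sin^2\tfrac12(\gamma_i-\gamma_j)\big/
\sin^2\tfrac12(\gamma_i+\gamma_j).
\end{gather*}
The expansion in the $b_i$ is analytic in the $\gamma_i$, so it remains a
formal solution at $\gamma_i=-i\beta_i$ with $p_i=2\sqrt c\,\sinh\beta_i$. Its
first-order terms are then nonzero multiples of our three phonons. Since all
$\beta_i>0$, we have $0\le a_{ij}<1$. The coefficient of $b_1b_2b_3$ in
$\ln\tau$ is
\be
(1-a_{12})(1-a_{13})+(1-a_{12}a_{13})(1-a_{23})>0 .
\ee
Thus $[\psi^*\psi]_{123}$ is a nonzero multiple of $e^{-ix}$, and
(\ref{gprime}) does not vanish. This proves (C).

These results bear on how experiments are read. For the value
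$c\simeq0.02$ quoted in Ref.~\cite{WuNiu} for the experiment of
Ref.~\cite{Burger}, the weak-lattice linear threshold is $k_d\simeq0.29$. The
three-phonon process begins at $k\simeq0.22$, and the catalytic one at
$k_L\simeq0.14$. The three-phonon process should appear first as density
modulations near one third of the lattice wave number. In the catalytic
process, Eq.~(\ref{grow}) shows that a fraction of order $\epsilon^2$ of fast
atoms drives phonon amplitudes of order $\epsilon^2t$. This resembles the
observed sensitivity of the Landau regime to a small thermal fraction
\cite{DeSarlo}, which has been described as inverse Landau damping
\cite{Iigaya}. Here, however, there is no reservoir: the fast atoms keep their
number and their energy, and they may be arbitrarily dilute.

Our proof has definite limits. The disturbances we construct are amplified by
an arbitrary factor and become large in the total norm $D$, but they are long
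and remain locally weak. We do not show that vortices form or that the current
decays. We have not estimated $L_0$, which depends on $V$, $c$ and $k$, or
treated a harmonic trap or the boundary $\lambda=0$ itself. In strictly one
dimension, deep lattices and the range $k_L<k\le\sqrt{c+1/36}$ remain open.

\end{document}
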